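\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\kk}{\Bbbk}
\newcommand{\Pl}{\mathbf{Pl}}
\newcommand{\nor}{\preccurlyeq}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[proposition]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\title{Plactic monoids: generators of the cohomology ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Yoneda algebra of the plactic monoid on $n$ letters is its Hochschild cohomology ring for the character vanishing on all letters. It has so far been computed only for $n\le 2$. We prove that this ring is finitely generated if and only if $n\le 3$. For $n=3$ we determine the cohomology in all degrees, with an explicit basis; the Betti numbers are $1,3,8,20,31,35,36,36,\ldots$ For $n\ge 4$, new generators are needed in every positive degree. For $n\ge 5$ their number grows exponentially with the degree, at a rate which is itself exponential in~$n$. These generators are detected by a quotient ring with zero multiplication, which we describe in terms of the plactic monoid on $n-1$ letters. The proofs use Lebed's braiding on columns.
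\end{abstract}

\section{Introduction}

The \emph{plactic monoid} $\Pl_n$ is generated by the letters $1<2<\cdots<n$, subject to Knuth's relations
\[
xzy=zxy\quad (x\le y<z),\qquad\qquad yxz=yzx\quad (x<y\le z).
\]
Its elements are in bijection with Young tableaux \cite{Knuth,LS}. Fix a non-zero commutative unital ring~$\kk$, and let $\varepsilon_0\colon\kk\Pl_n\to\kk$ be the character sending every letter to~$0$. We study the graded ring
\[
H_n^*:=H^*(\Pl_n;\kk,\varepsilon_0)=\operatorname{Ext}^*_{\kk\Pl_n}(\kk,\kk).
\]
Over a field, it is dual to the minimal free resolution of~$\kk$. Its first two degrees count the letters and Knuth's relations, and the subsequent degrees count the higher syzygies between these relations.

The plactic algebra is a degeneration of the parastatistics algebra, whose minimal resolution is finite and indexed by self-conjugate partitions \cite{DVP,LP,DVP2}. Much less is known after the degeneration. Kubat and Okni\'nski \cite{KO} showed that the degree-lexicographic Gr\"obner--Shirshov basis on the letters is finite for $n=3$ and infinite for $n\ge4$. Finiteness is restored when columns are taken as generators \cite{CGM,BCCL}. The column presentation was used by Lopatkin \cite{Lopatkin} for cohomology computations, and by Hage--Malbos \cite{HM} and Meha \cite{Meha} to construct coherent presentations. Lebed \cite{LebedIdem,Lebed} interpreted it as an idempotent solution to the Yang--Baxter equation, and obtained a differential graded algebra of \emph{critical cochains} with cohomology~$H_n^*$. With it she computed $H_n^1$, $H_n^2$, and the whole ring $H_2^*$, and proved that $H_n^*$ is non-zero in all degrees for $n\ge3$ \cite[Theorem~10]{Lebed}.

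This algebra of cochains is generated by finitely many elements of degree one. One could thus hope to describe $H_n^*$ by finitely many generators too. We show that this is possible precisely when $n\le3$ (Corollary~\ref{C:Main}).

Section~\ref{S:Critical} recalls the column braiding and critical cochains. In Section~\ref{S:Extremal} we isolate the classes in which the largest letter occurs as often as the degree allows. They form a quotient ring of~$H_n^*$ in which all products of positive-degree elements vanish, so no such class is decomposable. We identify them with the cochains on $n-1$ letters that stay closed when any number of their last arguments is frozen (Theorem~\ref{T:Extremal}). In Section~\ref{S:Stair} we build classes of this kind by concatenating tableaux of staircase shape. As a result, any set of homogeneous generators of~$H_n^*$, $n\ge4$, has at least
\[
D_n^{\lfloor (k-1)/(n-2)\rfloor}
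\]
elements in each degree $k\ge1$, where $D_4=1$, $D_5=3$, $D_6=20$, and $D_n\ge 2^{\binom{n-3}{2}}$ in general (Theorem~\ref{T:Generators}). Section~\ref{S:Three} treats three letters, the first case of infinite cohomological dimension. There we compute the cohomology completely and prove finite generation (Theorem~\ref{T:Three}).

We do not determine the Betti numbers for $n\ge4$. That problem remains open, and we formulate a conjecture on it at the end of the paper.

\section{Critical cochains}\label{S:Critical}

A \emph{column} is a subset of $\{1,\ldots,n\}$, written as a decreasing word. We denote by $c^{(j)}$ the column formed by the $j$ largest letters of~$c$. For two columns $c,c'$, put
\[
h_{c,c'}(t)=|c'\cap[1,t]|-|c\cap[1,t]|,\qquad 0\le t\le n.
\]
The pair $(c,c')$ is \emph{normal}, written $c\nor c'$, if $h_{c,c'}\le0$. This means that $c$ and~$c'$, in this order, are the columns of a Young tableau. The relation $\nor$ is a partial order, and $c\supseteq c'$ implies $c\nor c'$. For columns of equal size it is the entrywise comparison.

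Let $U(c,c')\subseteq c'\setminus c$ be the set of letters $t\ge1$ at which $h_{c,c'}$ exceeds all its previous values. These are the letters of~$c'$ that are not bumped when $c$ is inserted into~$c'$ by Schensted's column algorithm. Hence the \emph{column braiding} of \cite{Lopatkin,Lebed}, which returns the two columns of the plactic product~$cc'$, is given by
\[
\sigma(c,c')=\big(c\cup U,\;c'\setminus U\big),\qquad U=U(c,c').
\]
The following properties are read off from this formula.

\begin{observation}\label{O:Sigma}
\begin{enumerate}
\item The pair $\sigma(c,c')$ is normal, and its second column has at most $|c|$ letters. One has $\sigma(\emptyset,c')=(c',\emptyset)$.
\item For non-empty $c,c'$, the second column of $\sigma(c,c')$ is empty if and only if $\min c>\max c'$. We then say that $c'$ \emph{absorbs}~$c$. A column containing~$n$ absorbs no non-empty column.
\item If $n\in c$, then $U(c,c')=U(c\setminus n,\,c'\setminus n)$.
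\end{enumerate}
\end{observation}

A tuple $x=(c_1,\ldots,c_k)$ of non-empty columns is \emph{critical} if none of the pairs $(c_i,c_{i+1})$ is normal. Let $B^k=B^k_n$ be the module of $\kk$-valued functions on critical $k$-tuples, extended by zero to all other tuples. It has a basis of indicator functions~$\xi_x$. Put $B^0=\kk$.

To \emph{pull} the $i$th column of~$x$ is to apply $\sigma$ successively in positions $(i,i+1),\ldots,(k-1,k)$. The column travelling to the right is called the \emph{carry}. Write the result as $(x^i,\gamma_i(x))$, where $x^i$ is a $(k-1)$-tuple and $\gamma_i(x)$ is the final carry. Once the carry has been absorbed, the remaining columns are left unchanged.

\begin{theorem}[Lebed {\cite{LebedIdem}; \cite[Theorems 7, 8 and Corollary 7.1]{Lebed}}]\label{T:Lebed}
The braided differential and the cup product make $B_n^*$ a differential graded associative algebra, whose cohomology is isomorphic to $H_n^*$ as a graded algebra. For $f\in B^{k-1}$, a critical $k$-tuple~$x$, and a non-empty column~$e$, these operations satisfy
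\begin{align}
(df)(x)&=\sum_{i\,:\,\gamma_i(x)=\emptyset}(-1)^i f(x^i),\label{E:d}\\
(f\xi_e)(x)&=\sum_{i\,:\,\gamma_i(x)=e}(-1)^{k-i} f(x^i).\label{E:Cup}
\end{align}
\end{theorem}

The terms of the braided differential in which a column is pulled to the left do not appear in~\eqref{E:d}. Indeed, such a column never becomes empty, and so is killed by~$\varepsilon_0$.

\begin{lemma}\label{L:Rules}
\begin{enumerate}
\item For a critical tuple $x=(c_1,\ldots,c_k)$, one has $\xi_x=\xi_{c_1}\cdots\xi_{c_k}$.
\item For a normal pair $(c,e)$ of non-empty columns, $\xi_c\xi_e=-\sum\xi_a\xi_b$, where the sum runs over critical pairs $(a,b)$ with $\sigma(a,b)=(c,e)$.
\item $d\xi_c=-\sum_{j=1}^{|c|-1}\xi_{c^{(j)}}\,\xi_{c\setminus c^{(j)}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y$ is a $k$-tuple and $i<k$, then the tuple $(y^i,\gamma_i(y))$ ends with a normal pair, and hence differs from~$x$. So only $i=k$ contributes to $(\xi_{(c_1,\ldots,c_{k-1})}\xi_{c_k})(y)$ in~\eqref{E:Cup}. Point~1 follows by induction. Points 2 and~3 are \eqref{E:Cup} and~\eqref{E:d} for $k=2$.
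\end{proof}

\section{A quotient with zero multiplication}\label{S:Extremal}

The braiding preserves the number of occurrences of each letter. So $B_n^*$ and $H_n^*$ carry an additional grading, by the number $m$ of occurrences of the largest letter~$n$. In degree~$k$ one has $m\le k$, with equality when every column contains~$n$.

\begin{definition}
A $k$-cocycle is \emph{extremal} if it is supported on tuples all of whose columns contain~$n$. The module of extremal $k$-cocycles is denoted by~$E_n^k$.
\end{definition}

Since $B^{k-1}$ has no component with $m=k$, the module $E_n^k$ is exactly the component of~$H_n^k$ with $m=k$. The components with $m<k$ form a two-sided ideal of~$H_n^*$. We thus have a surjection of graded algebras
\begin{equation}\label{E:Proj}
H_n^*\twoheadrightarrow E_n^*.
\end{equation}

Below, $n$ also denotes the one-letter column. Note that $c\nor n$ for all non-empty~$c$, so this column can occur in a critical tuple only in the first position.

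\begin{lemma}\label{L:Ends}
Let $f\in E_n^k$, $k\ge1$. Then
\begin{enumerate}
\item $f$ is supported on tuples whose first column is~$n$, and hence $f\in\xi_nB^{k-1}$;
\item $f\xi_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Take a critical tuple $x=(c_1,\ldots,c_k)$ with $n$ in every column and $c_1\neq n$. Split its first column to obtain
\[
y=(n,\;c_1\setminus n,\;c_2,\ldots,c_k).
\]
This tuple is critical, since $c_1\setminus n\nor c_2$ would imply $c_1\nor c_2$. Its first column is absorbed by the second one, and $y^1=x$. For $i\ge2$, the carry meets only columns containing~$n$, and is never absorbed. Thus $0=(df)(y)=-f(x)$.

2. Take a critical tuple $y=(c_1,\ldots,c_{k+1})$ with $n$ in every column; on all other tuples $f\xi_n$ vanishes. One has $c_{k+1}\ne n$. Let $y'$ be obtained from~$y$ by deleting $n$ from the last column. It is critical by Observation~\ref{O:Sigma}(3).

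Pull the $i$th column in $y$ and in~$y'$, for $i\le k$. The same carry reaches the last column in both cases, and it contains~$n$. By Observation~\ref{O:Sigma}(3) again,
\[
(y')^i=y^i,\qquad \gamma_i(y')=\gamma_i(y)\setminus n,\qquad n\in\gamma_i(y).
\]
So $\gamma_i(y)=n$ if and only if $\gamma_i(y')=\emptyset$. For $i=k+1$ neither equality holds. Comparing \eqref{E:d} with~\eqref{E:Cup}, we get $(f\xi_n)(y)=\pm(df)(y')=0$.
\end{proof}

We next describe extremal cocycles using one letter fewer. For $f\in B_{n-1}^k$ and a tuple~$w$ of $l$ columns, $0\le l\le k$, define $f_w\in B_{n-1}^{k-l}$ by $f_w(y)=f(y,w)$.

\begin{definition}
A cochain $f$ is \emph{hereditarily closed} if $df_w=0$ for all tuples~$w$, including the empty one.
\end{definition}

For a tuple $y=(c_1,\ldots,c_k)$ of non-empty columns avoiding~$n$, put $\widehat y=(n,nc_1,\ldots,nc_k)$. This tuple is critical if and only if $y$ is. Define $\widehat f\in B_n^{k+1}$ by $\widehat f(\widehat y)=f(y)$, and by zero on all other tuples.

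\begin{theorem}\label{T:Extremal}
Let $n\ge2$.
\begin{enumerate}
\item The product of two elements of positive degree in~$E_n^*$ is zero. Consequently, for $k\ge1$ the map~\eqref{E:Proj} induces a surjection
\[
H_n^k\Big/\sum_{0<i<k}H_n^iH_n^{k-i}\;\twoheadrightarrow\;E_n^k.
\]
\item The map $f\mapsto\widehat f$ is an isomorphism from the module of hereditarily closed cochains in $B_{n-1}^k$ onto $E_n^{k+1}$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $f,g$ be extremal cocycles of positive degrees. By Lemma~\ref{L:Ends}, $g=\xi_ng'$ for some~$g'$, and $fg=(f\xi_n)g'=0$.

2. By Lemma~\ref{L:Ends}(1), every element of $E_n^{k+1}$ has the form~$\widehat f$. It remains to see when $d\widehat f$ vanishes. This cochain is supported on critical $(k+2)$-tuples~$x$ in which exactly one column avoids~$n$. If that column is the first one, then no carry is absorbed. Otherwise, since the first column of any~$x^i$ contains that of~$x$, we have $(d\widehat f)(x)=0$ unless $x$ starts with the column~$n$. So we may assume that
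\[
x=(n,\;ny_1,\ldots,ny_{j-1},\;y_j,\;nw_1,\ldots,nw_l),\qquad j\ge1,
\]
where $y=(y_1,\ldots,y_j)$ and $w=(w_1,\ldots,w_l)$ consist of non-empty columns avoiding~$n$.

Only $y_j$ can absorb a carry. The pull $i=1$ contributes nothing, since $x^1$ starts with~$ny_1$. For $2\le i\le j$, the pull of the $i$th column of~$x$ reproduces that of the $(i-1)$st column of~$y$, with the letter~$n$ attached to the carry. Thus $\gamma_i(x)=\emptyset$ if and only if $\gamma_{i-1}(y)=\emptyset$, in which case $x^i=\widehat{(y^{i-1},w)}$. Therefore
\[
(d\widehat f)(x)=-(df_w)(y).
\]

The tuple $x$ is critical precisely when $y$ and $w$ are critical and, for $l>0$, the pair $(y_j,nw_1)$ is not normal. This last condition discards no equations. Indeed, $y_j\nor nw_1$ implies $y_j\nor w_1$. Whenever $\gamma_i(y)=\emptyset$, the last column of~$y^i$ contains~$y_j$, so the tuple $(y^i,w)$ is then not critical, and $(df_w)(y)=0$ automatically. Hence $d\widehat f=0$ if and only if all the $df_w$ vanish.
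\end{proof}

\section{Staircase cocycles}\label{S:Stair}

We now need a large supply of extremal cocycles. They will come from an operation that appends several columns to any given one. The construction extends the alternating tuples $(1,32,1,32,\ldots)$ used in the proof of \cite[Theorem~10]{Lebed}.

\begin{lemma}\label{L:Top}
Let $c,e$ be non-empty columns with $j:=|e|\le|c|$ and $c^{(j)}\nor e$. If $(a,b)$ is a critical pair with $\sigma(a,b)=(c,e)$, then $a=c^{(l)}$ for some $l<|c|$.
\end{lemma}

\begin{proof}
Put $U=U(a,b)\ne\emptyset$, so that $c=a\sqcup U$ and $b=e\sqcup U$. Observation~\ref{O:Sigma}(1) gives $|a|\ge j$, that is, $|U|\le|c|-j$.

Take $t\in U$. By the definition of~$U$ one has $h_{a,b}(t)=|U\cap[1,t]|$. Hence $a$ and~$e$ have the same number~$s$ of letters in $[1,t]$, and
\[
|c\cap[1,t]|\le s+|U|\le s+|c|-j.
\]
Suppose that $s\ge1$. Since $t\notin e$ and $c^{(j)}\nor e$, at least $s$ letters of~$c^{(j)}$ are smaller than~$t$. Then so are the remaining $|c|-j$ letters of~$c$. As $t$ belongs to~$c$ too, we get $|c\cap[1,t]|\ge s+|c|-j+1$, a contradiction. Thus $s=0$ for all $t\in U$: every letter of~$a$ is larger than every letter of~$U$.
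\end{proof}

\begin{definition}
A \emph{staircase} is a tuple $(c_1,\ldots,c_m)$ of columns with $c_1=n$, $|c_i|=i$, and $c_i\nor c_{i+1}^{(i)}$ for $i<m$.
\end{definition}

In other words, when the columns are aligned at their largest letters, the rows are non-decreasing. In particular, every $c_i$ contains~$n$, and
\begin{equation}\label{E:Rows}
c_i^{(j)}\nor c_{i+1}^{(j)}\qquad\text{for } 1\le j\le i.
\end{equation}
A staircase is a critical tuple, since its column sizes increase.

\begin{proposition}\label{P:Stair}
Let $f\in E_n^k$ with $k\ge1$, and let $(c_1,\ldots,c_m)$ be a staircase. Then $f\xi_{c_2}\cdots\xi_{c_m}$ is an extremal cocycle.
\end{proposition}

\begin{proof}
Put $f_1=f$ and $f_{i+1}=f_i\xi_{c_{i+1}}$. These cochains are supported on tuples with $n$ in every column. We prove by induction on~$i$ that
\begin{enumerate}
\item[(a)] $df_i=0$;
\item[(b)] $f_i\xi_e=0$ for every column $e$ with $1\le|e|\le i$ and $c_i^{(|e|)}\nor e$.
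\end{enumerate}
For $i=1$ the only such column is $e=n$, and (b) is Lemma~\ref{L:Ends}(2).

Assume both statements for some $i<m$. By~\eqref{E:Rows} and~(b),
\begin{equation}\label{E:Kill}
f_i\,\xi_{c_{i+1}^{(j)}}=0\qquad\text{for } 1\le j\le i.
\end{equation}
Together with Lemma~\ref{L:Rules}(3), this yields $df_{i+1}=\pm f_i\,d\xi_{c_{i+1}}=0$.

Now let $e$ be as in~(b) for $i+1$. The pair $(c_{i+1},e)$ is normal. By Lemmas \ref{L:Rules}(2) and~\ref{L:Top}, $\xi_{c_{i+1}}\xi_e$ is a linear combination of products $\xi_{c_{i+1}^{(l)}}\xi_b$ with $1\le l\le i$. So $f_{i+1}\xi_e=0$ by~\eqref{E:Kill}.
\end{proof}

\begin{example}
For $n=4$, the tuple $(4,41,432)$ is a staircase. Starting from $\xi_4$ and using it repeatedly, one obtains the extremal cocycles
\[
\xi_4,\qquad \xi_4\xi_{41},\qquad \xi_4\xi_{41}\xi_{432},\qquad \xi_4\xi_{41}\xi_{432}\xi_{41},\qquad\ldots
\]
By Theorem~\ref{T:Extremal}, none of their classes is a sum of products of classes of positive degree.
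\end{example}

For $n\ge4$, put
\[
D_n=2^{\binom{n-3}{2}}\prod_{t=1}^{n-3}\frac{2t-1}{t}.
\]

\begin{theorem}\label{T:Generators}
Let $n\ge4$ and $k\ge1$. Any set of homogeneous generators of the $\kk$-algebra~$H_n^*$ contains at least $D_n^{\lfloor(k-1)/(n-2)\rfloor}$ elements of degree~$k$. In particular, $H_n^*$ is not finitely generated.
\end{theorem}

\begin{proof}
Call a \emph{block} a tuple $(c_2,\ldots,c_{n-1})$ such that $(n,c_2,\ldots,c_{n-1})$ is a staircase, $c_2=\{n,1\}$, and the columns $c_3,\ldots,c_{n-1}$ avoid the letter~$1$. A block has $n-2$ columns.

Let us count the blocks. The conditions involving~$c_2$ hold automatically. Delete $n$ from $c_3,\ldots,c_{n-1}$, rotate the resulting array by a half-turn, and reverse the alphabet. This identifies blocks with Young tableaux on $s=n-2$ letters having one column of each size $2,\ldots,s$. Their shape is $\lambda=(s-1,s-1,s-2,\ldots,1)$. By Weyl's dimension formula, their number is
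\[
\prod_{1\le i<j\le s}\frac{\lambda_i-\lambda_j+j-i}{j-i}=2^{\binom{s-1}{2}}\prod_{j=2}^{s}\frac{2j-3}{j-1}=D_n.
\]

Consider the $k$-tuples formed by the column~$n$, followed by $\lfloor(k-1)/(n-2)\rfloor$ arbitrary blocks, followed by an initial segment of one fixed block. Such a tuple~$x$ is critical, since every block starts with a column containing~$1$ and ends with a column avoiding~$1$. An initial segment of a staircase is a staircase. So Lemma~\ref{L:Rules}(1) and Proposition~\ref{P:Stair} show that $\xi_x\in E_n^k$.

Evaluation on these tuples therefore maps $E_n^k$ onto a free module of rank $D_n^{\lfloor(k-1)/(n-2)\rfloor}$. By Theorem~\ref{T:Extremal}(1), the images of the degree~$k$ generators of~$H_n^*$ span this free module.
\end{proof}

Over a field, let $g_n(k)$ be the number of elements of degree~$k$ in a minimal set of homogeneous generators of~$H_n^*$. There are at most $(2^n-1)^k$ critical $k$-tuples, and $\binom{n-3}{2}\ge\frac12(n-2)(n-5)$. Hence

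\begin{corollary}
For $n\ge5$ one has
\[
\max\big\{2^{(n-5)/2},\,3^{1/3}\big\}\;\le\;\liminf_{k\to\infty}g_n(k)^{1/k}\;\le\;\limsup_{k\to\infty}g_n(k)^{1/k}\;<\;2^n.
\]
\end{corollary}

Here the bound $3^{1/3}=D_5^{1/3}$ is needed only for $n=5,6$, and it holds for $n=6$ since $D_6^{1/4}=20^{1/4}$ is larger.

The failure of finite generation is not particular to the character~$\varepsilon_0$.

\begin{corollary}
If a character $\varepsilon\colon\kk\Pl_n\to\kk$ vanishes on four consecutive letters, then the algebra $H^*(\Pl_n;\kk,\varepsilon)$ is not finitely generated.
\end{corollary}

\begin{proof}
These four letters generate a copy of $\kk\Pl_4$. Replace every other letter~$a$ with the scalar~$\varepsilon(a)$. This respects Knuth's relations: if $x$ and~$z$ lie in an interval of letters, then so does~$y$, and otherwise the two sides of the relation become identical. We obtain a retraction $\kk\Pl_n\to\kk\Pl_4$ compatible with the characters $\varepsilon$ and~$\varepsilon_0$. So $H_4^*$ is a quotient algebra of $H^*(\Pl_n;\kk,\varepsilon)$.
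\end{proof}

\section{Cohomology for three letters}\label{S:Three}

In this section $n=3$. The non-empty columns are $1$, $2$, $3$, and
\[
P=\{3,2\},\qquad Q=\{3,1\},\qquad R=\{2,1\},\qquad Z=\{3,2,1\}.
\]
From now on, tuples are written as words in these seven symbols. Thus $32P$ stands for the triple $(3,2,P)$. The order on columns is
\[
Z\prec R\prec Q\prec 1\prec 2\prec 3,\qquad Q\prec P\prec 2,
\]
and $\{1,P\}$ is the only incomparable pair. A critical word therefore consists of a subword of~$32$, then an alternating word in $1$ and~$P$, and then a subword of~$QRZ$. Any of the three parts may be empty. The generating series of critical words is $(1+t)^6/(1-t)$.

\begin{theorem}\label{T:Three}
The $\kk$-module $H_3^*$ is free, with Poincar\'e series
\[
\frac{1+2t+5t^2+12t^3+11t^4+4t^5+t^6}{1-t}=1+3t+8t^2+20t^3+31t^4+35t^5+36\sum_{k\ge6}t^k.
\]
A basis is given by the classes of the~$\xi_x$, where $x$ runs over the critical words not occurring in the families {\rm(I)--(IV)} below. The algebra $H_3^*$ is generated in degrees at most~$14$.
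\end{theorem}

\begin{proof}
Let $K$ be the free $\mathbb Z$-module on critical words, with the boundary dual to~\eqref{E:d}. We will find an acyclic subcomplex $N$ spanned by words and containing all boundaries. This is a simple instance of the cancellation used in algebraic discrete Morse theory; cf.~\cite{Lopatkin}.

\medskip\noindent\textbf{The boundary.} Five critical pairs are absorptions, producing a single column:
\[
32\mapsto P,\qquad 31\mapsto Q,\qquad 21\mapsto R,\qquad 3R\mapsto Z,\qquad P1\mapsto Z.
\]
On five more pairs, $\sigma$ acts by
\[
1P\mapsto Q2,\qquad 2Q\mapsto R3,\qquad PQ\mapsto Z3,\qquad PR\mapsto Z2,\qquad QR\mapsto Z1.
\]
The twelve remaining critical pairs consist of nested columns, which $\sigma$ exchanges.

Thus a carry~$3$ crosses $P,Q,Z$ unchanged, and is absorbed by $2$, $1$, or~$R$. A carry~$2$ crosses $P,R,Z$ unchanged, becomes~$3$ at~$Q$, and is absorbed by~$1$. A carry~$1$ becomes~$2$ at~$P$, and crosses $Q,R,Z$ unchanged. The column~$P$ is absorbed by~$1$; its only other pull with an empty final carry is $PQR\mapsto ZZ$, whose result is not critical. The pulls of $Q,R,Z$ never end with an empty carry.

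Discarding non-critical results, we get the complete list of terms of the boundary. Each has coefficient~$\pm1$, and the word on the left is assumed critical.
\begin{itemize}
\item[(a)] $32X\to PX$, where $X$ does not start with~$P$.
\item[(b)] $31Y\to QY$ and $3P1Y\to PQY$, where $Y$ is a subword of~$RZ$.
\item[(c)] $3YR\to YZ$, where $Y$ is a subword of~$PQ$.
\item[(d)] $\Gamma2Y1V\to\Gamma YRV$ and $\Gamma2YQR\to\Gamma YRZ$, where $Y\in\{\emptyset,P\}$ and $V\in\{\emptyset,Z\}$.
\item[(e)] $\Gamma1P1V\to\Gamma QRV$ and $\Gamma1PQR\to\Gamma QRZ$, where $V\in\{\emptyset,Z\}$.
\item[(f)] $\Gamma P1\to\Gamma Z$.
\end{itemize}

\medskip\noindent\textbf{The subcomplex.} A \emph{square} $(x;y,y';z)$ consists of four words with arrows $x\to y\to z$ and $x\to y'\to z$. A \emph{pair} $(x;y)$ consists of two words with an arrow $x\to y$. Let $N$ be spanned by the words in the following squares and pairs.
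\begin{itemize}
\item[(I)] The squares $(\Gamma1P1P1;\ \Gamma1P1Z,\ \Gamma1PQR;\ \Gamma QRZ)$, for all $\Gamma$ such that $\Gamma1$ is critical.
\item[(II)] The seven squares
\[
\begin{array}{ll}
(321;\ P1,\ 3R;\ Z), & (2P1P1;\ 2PQR,\ 2P1Z;\ PRZ),\\
(21P1;\ 2QR,\ 21Z;\ RZ), & (3P1P1;\ 3PQR,\ 3P1Z;\ PQZ),\\
(31P1;\ 3QR,\ 31Z;\ QZ), & (32P1P1;\ 32PQR,\ 32P1Z;\ 3PRZ).\\
(32P1;\ 3PR,\ 32Z;\ PZ), &
\end{array}
\]
\item[(III)] The ten pairs
\[
\begin{array}{lllll}
(21;R), & (31;Q), & (31R;QR), & (1P1;1Z), & (2P1;2Z),\\
(3P1;3Z), & (3P1R;PQR), & (P1P1;P1Z), & (32QR;3RZ), & (321P1;321Z).
\end{array}
\]
\item[(IV)] The pairs $(32X;PX)$, for all critical words $PX$ not occurring in (I)--(III).
\end{itemize}
These squares and pairs are disjoint. For~(IV), note that whenever a word $32X$ with $PX$ critical occurs in (I)--(III), so does~$PX$.

Every arrow ends in~$N$. Indeed, $N$ contains all critical words starting with $P$, $Q$, $R$, or~$Z$. This settles (a)--(c), and (d) with $\Gamma$ empty. The other targets in~(d) are $3R$, $3RZ$, $3PR$, $3PRZ$, which are listed. Next, a word $\Gamma$ such that $\Gamma1$ is critical either ends with~$1P$, or is one of
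\[
\emptyset,\quad 2,\quad 3,\quad 32,\quad P,\quad 2P,\quad 3P,\quad 32P.
\]
The words $\Gamma QR$ and $\Gamma1Z$ occur in~(I) in the first case, and in (II) or~(III) in the second. The word $\Gamma QRZ$ always occurs in~(I). The remaining targets in~(f) are $Z$, $2Z$, $3Z$, $32Z$, which are listed too.

To see that $N$ is acyclic, adjoin its squares and pairs in the following order: first (IV); then (II); then the squares~(I) with $\Gamma$ not starting with~$32$; then the other squares~(I); and finally the pairs~(III), in the order listed. By (a)--(f), the only arrows leaving a square or a pair are
\begin{itemize}
\item the arrows~(a) from the square~(I) indexed by $32\Gamma'$ to the one indexed by $P\Gamma'$;
\item the arrows $1P1\to QR$, $\;2P1\to PR$, $\;3P1\to PQ$, $\;P1P1\to PQR$, $\;32QR\to PQR$;
\item the arrows from $321P1$ to $P1P1$ and $32QR$, and from $321Z$ to $P1Z$ and $3RZ$.
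\end{itemize}
Each of them ends in a square or a pair adjoined earlier. So $N$ has a filtration by subcomplexes whose successive quotients are squares and pairs with coefficients~$\pm1$. These are contractible.

Thus $K\to K/N$ is a homotopy equivalence, and $K/N$ has zero boundary. Dualizing, we see that the~$\xi_x$ with $x\notin N$ are cocycles whose classes form a basis of~$H_3^*$.

\medskip\noindent\textbf{The count.} Cut each square into two pairs, and let $\rho_k$ be the total number of pairs whose shorter word has length~$k$. The words $\Gamma$ in~(I) have generating series $(1+t)^2/(1-t)$. The critical words starting with~$P$ have generating series $t(1+t)^3/(1-t)$. Among the latter, (I)--(III) contain four words of length~$3$, and two words of every other length $\ge2$. This gives the following table.
\[
\begin{array}{c|cccccc}
k & 1&2&3&4&5&\ge6\\\hline
\text{(I)} & 0&0&1&4&7&8\\
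\text{(II)} & 1&4&5&3&1&0\\
\text{(III)} & 2&4&3&1&0&0\\
\text{(IV)} & 1&2&3&6&6&6\\\hline
\rho_k & 4&10&12&14&14&14\\
\text{critical words} & 7&22&42&57&63&64
\end{array}
\]
The rank of $H_3^k$ is the number of critical words of length~$k$ minus $\rho_k+\rho_{k-1}$, where $\rho_0=0$. The announced series follows.

\medskip\noindent\textbf{Finite generation.} A critical word of length at least~$7$ lies in~$N$ if and only if it starts with $P$ or~$321$, or ends with $1P1P1$, $1P1Z$, $1PQR$, or~$PQRZ$. Let $x\notin N$ have length at least~$15$. Its 7th or 8th symbol is~$P$. Cutting after this symbol, write $x=x'x''$. Both factors have length at least~$7$. The word $x'$ starts as $x$ does and ends with~$1P$, and $x''$ starts with~$1$ and ends as $x$ does. So neither lies in~$N$. By Lemma~\ref{L:Rules}(1), $\xi_x=\xi_{x'}\xi_{x''}$ is a product of two basis cocycles of smaller degrees.
\end{proof}

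For $n\le2$ there are only finitely many critical tuples, and $H_n^*$ is a free module of finite rank \cite[Theorem~10]{Lebed}. Together with Theorems \ref{T:Generators} and~\ref{T:Three}, this gives

\begin{corollary}\label{C:Main}
For any non-zero commutative unital ring~$\kk$, the algebra $H^*(\Pl_n;\kk,\varepsilon_0)$ is finitely generated if and only if $n\le3$.
\end{corollary}

For $n\le3$, the Betti numbers do not depend on the coefficients. We expect this to persist, but have no proof.

\begin{conjecture}
The group $H^*(\Pl_n;\mathbb Z,\varepsilon_0)$ is torsion-free for every~$n$.
\end{conjecture}

One can also ask whether every class in $H_n^k$ has a hereditarily closed representative. By Theorem~\ref{T:Extremal}, a positive answer would mean that, over a field, the ring $H_{n+1}^*$ needs at least $\dim H_n^k$ generators in degree $k+1$.

\end{document}
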